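# A Tu Formula for Nonlocal Fractional Derivatives and the Hamilton Structure of the Fractional AKNS Hierarchy

Claude

*Autonomous unpublished manuscript*

**Abstract.** The fractional Tu formula of Wu and Zhang depends on a Leibniz rule that Riemann–Liouville derivatives do not satisfy. We show that a fractional derivative of Liouville or Riesz type has exactly one regular nonlinear correction that obeys the Leibniz rule on expressions in the fields and commutes with the resulting AKNS flow. This gives a new two-field hierarchy with a zero curvature representation, an exact Tu formula and Hamiltonians in involution. Its defining series converge for small antiperiodic fields. As an application, the cubic fractional Schrödinger system with dispersion of order $2\alpha$ is shown to be the cubic truncation of a formally integrable canonical system if and only if $\alpha>1/2$. The higher terms can be omitted only for $\alpha=1$.

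**Key words:** Tu formula; fractional AKNS hierarchy; Hamilton structure; fractional nonlinear Schrödinger equation

## 1 Introduction

Fractional derivatives describe transport and dispersion in media with long-range effects. It is natural to ask how much of soliton theory survives when they replace ordinary derivatives.

Tu's scheme [1] produces a hierarchy from a spectral problem, and its Hamiltonians from a trace identity. Wu and Zhang [2] proposed a fractional version, which was later extended to integrable couplings [3]. With an ordinary time derivative, their basic example is

$$q_t=-\tfrac12D^\alpha D^\alpha q+q^2r,\qquad r_t=\tfrac12D^\alpha D^\alpha r-qr^2. \tag{1}$$

Their derivation uses the Leibniz rule for the modified Riemann–Liouville derivative. That rule is false [4, 5], so the derivation does not apply to a nonlocal $D^\alpha$.

Ablowitz, Been and Carr [6] found integrable fractional equations by another route, followed in [7, 8]. They keep the ordinary spectral problem and take fractional powers of its recursion operator. Their nonlinearity differs from that of (1) already at cubic order. Fractional integrals have also been added to the KP Lax operator, which has infinitely many fields [9].

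Three questions remain.

1. Is there a two-field Tu scheme whose spectral problem contains a nonlocal fractional derivative?
2. What are its trace identity and Hamilton structure?
3. Does (1) belong to an integrable hierarchy, possibly after adding terms of higher degree?

Theorems 1–4 answer the first two questions for every $\alpha>0$. Theorem 5 answers the third, with a sharp threshold. The idea is to regard the fractional derivative as one of the flows, and $\partial_x$ as another.

Several ingredients are known. Any integer time of the AKNS hierarchy can serve as the space variable, at the cost of more fields, and each choice has its own symplectic form [10, 11]. We use the dressing method [12] in the perturbative form of Rosales [13]. Reparametrizations of momentum as a function of rapidity occur in deformations of spin chains and particle systems [14, 15]. The obstructions in Theorem 5 use the test of Zakharov and Schulman [16], recently applied to Dysthe equations in [17]. To our knowledge, the two-field hierarchy below, its uniqueness and convergence, and the threshold in Theorem 5 are new.

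## 2 Fractional Derivatives and Regular Series

**(a) Symbols.** Put $\mathsf k=-i\partial_x$ and $\mathbb R^*=\mathbb R\setminus\{0\}$. A *symbol* is a smooth function $f:\mathbb R^*\to\mathbb C$. Throughout, $p$ is an injective symbol with $p'\ne0$, and $\kappa(k)=ik$ is the symbol of $\partial_x$. The main examples are

$$p_L(k)=(ik)^\alpha\quad(0<\alpha<2),\qquad p_R(k)=i\,\mathrm{sgn}(k)|k|^\alpha\quad(\alpha>0). \tag{2}$$

The first gives the left Liouville derivative. For $\alpha<1$ this agrees with the modified Riemann–Liouville derivative on functions vanishing for $x\le0$. The second gives the skew-adjoint derivative of Riesz type.

As integration by parts requires, we differentiate $q$ by $p(\mathsf k)$ and $r$ by $-p(-\mathsf k)$. For $p_R$ these operators coincide.

**(b) Regular series.** Write $q=\sum\hat q(k)e^{ikx}$ and $r=\sum\hat r(l)e^{-ilx}$. A tuple $I=(k_1,\dots,k_m;l_1,\dots,l_n)$ has degree $m+n$, charge $m-n$ and frequency $k_I=\sum k_i-\sum l_j$. For a symbol $f$ put $f_I=\sum f(k_i)-\sum f(l_j)$.

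For a subtuple $S$ of charge $\pm1$ put $\xi_S=\pm k_S$. Call $I$ *allowed* if no $\xi_S$ vanishes. A *regular series* is a formal sum

$$F=\sum_{m,n}\frac1{m!\,n!}\sum_IF(I)\,\hat q(k_1)\cdots\hat q(k_m)\,\hat r(l_1)\cdots\hat r(l_n)\,e^{ik_Ix} \tag{3}$$

whose kernel $F(I)$ is symmetric in the $k_i$, symmetric in the $l_j$, and smooth on the allowed tuples.

Thus a kernel may be singular where a field has frequency zero, as $D^\alpha(q^2r)$ is. It must be smooth across $k_i=l_j$ and across resonances. This excludes the small denominators of a Birkhoff normal form. For antiperiodic fields, whose frequencies lie in $\mathbb Z+\frac12$, every tuple is allowed.

Products are given by $(FG)(I)=\sum_{S\subset I}F(S)G(I\setminus S)$. Regularity is preserved by products, and by substituting regular series of charges $1$ and $-1$ for $q$ and $r$.

**(c) The Leibniz rule.** A *vector field* $X$ is a pair $(Xq,Xr)$ of regular series of charges $1,-1$. It acts on all series by the chain rule, so

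$$X(FG)=(XF)G+F(XG).$$

This does not contradict [4], because $X$ acts on expressions in the fields and not on arbitrary functions of $x$. The linear field $(f(\mathsf k)q,-f(-\mathsf k)r)$ multiplies kernels by $f_I$.

**(d) Functions of the spectral parameter.** Let $F(\lambda)$ be rational, vanish at infinity, and have its poles in $p(\mathbb R^*)$. Given $f$, choose a polynomial $P$ such that $P\circ p-f$ vanishes at each $k$ to at least the order of the pole of $F$ at $p(k)$. Define

$$T_fF=(PF)_-,\qquad\langle F\rangle_f=\operatorname{res}(PF).$$

Here $(\cdot)_+$ is the polynomial part, $(\cdot)_-$ is the remainder, and res is the coefficient of $\lambda^{-1}$ at infinity. The results do not depend on $P$, and

$$T_fT_g=T_{fg},\qquad T_pF=\lambda F-\langle F\rangle_1,\qquad\langle\partial_\lambda F\rangle_h=-\langle F\rangle_{h'/p'}. \tag{4}$$

Newton's interpolation formula gives

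$$T_f\prod_{j=1}^n\frac1{\lambda-p(\xi_j)}=\sum_{j=1}^nf[\xi_j,\dots,\xi_n]\prod_{i\le j}\frac1{\lambda-p(\xi_i)}, \tag{5}$$

where $f[\xi]=f(\xi)$, $f[\xi,\xi']=(f(\xi)-f(\xi'))/(p(\xi)-p(\xi'))$, and so on. These divided differences are smooth on $(\mathbb R^*)^n$, diagonals included. This follows from Hadamard's lemma, since $(p(\xi)-p(\xi'))/(\xi-\xi')$ is smooth and nowhere zero.

Call a series *$\lambda$-regular* if each kernel is a finite sum of smooth functions of $I$ times nonempty products of factors $(\lambda-p(\xi_S))^{-1}$. By (5), $T_f$ preserves this class and $\langle\cdot\rangle_f$ maps it to regular series. This remains true when $f$ depends smoothly on $I$. For fixed $f$, both operations commute with vector fields and substitutions.

## 3 Fractional Hamilton Structure

### 3.1 Exterior calculus

Forms are regular series with additional anticommuting arguments $\delta q,\delta r$. For a form $F$ of charge zero, $\int F\,dx$ means the restriction of its kernel to $k_I=0$. On periodic densities this is the mean value. In particular $\int\partial_xF\,dx=0$.

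On $k_I=0$ we have $\xi_S=\xi_{I\setminus S}$. Hence every integrated 1-form is uniquely $\int(A\,\delta r+A'\,\delta q)\,dx$ with regular $A,A'$, and variational derivatives are regular.

Cartan's formula $L_X=\iota_X\delta+\delta\iota_X$ holds. Applied to the field $(q,r)$, it shows that closed forms are exact, and that a functional without constant term is determined by its differential.

### 3.2 Hamilton equations

Let $\Omega$ be a closed 2-form with leading part $\int(m(\mathsf k)\delta q)\wedge\delta r\,dx$, where $m$ has no zeros. The equation $\iota_{X_H}\Omega=\delta H$ determines $X_H$ degree by degree. We set $\{G,H\}=X_HG$. For the canonical form $\Omega_0=\int\delta q\wedge\delta r\,dx$,

$$X_Hq=\frac{\delta H}{\delta r},\qquad X_Hr=-\frac{\delta H}{\delta q}. \tag{6}$$

We need the formal Darboux theorem in the regular class.

**Lemma.** *A closed 2-form with leading part $\Omega_0$ is carried to $\Omega_0$ by a regular substitution tangent to the identity.*

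*Proof.* The lowest term of $\Omega-\Omega_0$ is closed, so it equals $\delta\beta$. Write $\beta=\iota_X\Omega_0$ with $X$ regular. The substitution $e^{-X}$ removes this term and otherwise changes only higher degrees. Repeat. ∎

## 4 Fractional Tu Formula and Its Application

### 4.1 The fractional zero curvature equations

For $\lambda$-regular series $u,v$ of charges $1,-1$, put $E=\mathrm{diag}(1,0)$ and

$$\Pi=\begin{pmatrix}1-a&B\\C&a\end{pmatrix}=\frac1{1+uv}\begin{pmatrix}1&u\\v&uv\end{pmatrix},\qquad M_f=T_f(\Pi-E). \tag{7}$$

Then $\Pi^2=\Pi$. Set

$$N=2uT_\kappa a-u^2T_\kappa C-T_\kappa(ua),\qquad\tilde N=2vT_\kappa a-v^2T_\kappa B-T_\kappa(va). \tag{8}$$

With $\xi=\xi_I$ and $\phi_\xi(k)=\dfrac{p(k)-p(\xi)}{i(k-\xi)}$, define $u,v$ by

$$u(I)=\frac{q(I)-T_{\phi_\xi}N(I)}{\lambda-p(\xi)},\qquad v(I)=\frac{r(I)-T_{\phi_\xi}\tilde N(I)}{\lambda-p(\xi)}. \tag{9}$$

Here $q(I)$ and $r(I)$ are the kernels of the series $q$ and $r$. Since $N,\tilde N$ are at least cubic, (9) determines $u,v$ degree by degree. They are $\lambda$-regular by Section 2(d). Define the vector fields

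$$\partial_fq=\langle B\rangle_f,\qquad\partial_fr=-\langle C\rangle_f,\qquad\mathcal D=\partial_p. \tag{10}$$

The linear part of $\partial_f$ is $(f(\mathsf k)q,-f(-\mathsf k)r)$. So $\mathcal D$ is the fractional derivative plus terms of degree at least three.

**Theorem 1.**

*(i) The fields $\partial_f$ commute, $\partial_\kappa=\partial_x$, and*

$$\partial_f\Pi=[\Pi,M_f],\qquad\partial_fM_g-\partial_gM_f+[M_f,M_g]=0. \tag{11}$$

*The cubic kernel of $\partial_fq$ is*

$$K_f(k_1,k_2;l)=\frac{2\,[f(k_1)+f(k_2)-f(l)-f(k_1+k_2-l)]}{(p(k_1)-p(l))(p(k_2)-p(l))}. \tag{12}$$

*(ii) The fields $\partial_{p^n}$ form the AKNS hierarchy with $\mathcal D$ in place of $\partial_x$. In particular, the flow with $f=-p^2/2$ is*

$$q_t=-\tfrac12\mathcal D^2q+q^2r,\qquad r_t=\tfrac12\mathcal D^2r-qr^2. \tag{13}$$

*(iii) $\mathcal D$ is the only vector field with linear part $(p(\mathsf k)q,-p(-\mathsf k)r)$ that commutes with the flow (13) built from it.*

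*Proof.* (i) We find variables $q_0,r_0$ in which all the flows are linear. The change of variables is singular at $k_i=l_j$, so its kernels are used only at allowed tuples with distinct entries.

Fix such a tuple and put $\theta_i=p(k_i)$, $\vartheta_j=p(l_j)$. Let $\epsilon_i,\eta_j$ be commuting variables with zero squares, representing the Fourier modes of $q_0,r_0$. Kernels are then coefficients of monomials in these variables. With $e_1,e_2$ the standard basis, define $\Psi=(\psi_1,\psi_2)$ by

$$\psi_1(\lambda)=e_1+\sum_j\frac{\eta_j\psi_2(\vartheta_j)}{\lambda-\vartheta_j},\qquad\psi_2(\lambda)=e_2-\sum_i\frac{\epsilon_i\psi_1(\theta_i)}{\lambda-\theta_i}. \tag{14}$$

Iteration terminates and is compatible with passing to subtuples.

Near each pole, $\Psi$ is a holomorphic matrix times $Z$, where

$$Z=\mathbf 1-\frac{\epsilon_iE_{12}}{\lambda-\theta_i}\quad\text{or}\quad Z=\mathbf 1+\frac{\eta_jE_{21}}{\lambda-\vartheta_j},$$

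and $E_{12},E_{21}$ are matrix units. Hence $\det\Psi$ has no poles and equals $1$.

Put $\Pi_0=\Psi E\Psi^{-1}$. Define commuting derivations by $\partial_f^0\epsilon_i=f(k_i)\epsilon_i$ and $\partial^0_f\eta_j=-f(l_j)\eta_j$. At $\theta_i$,

$$(\partial_f^0Z)Z^{-1}=-\frac{f(k_i)\epsilon_iE_{12}}{\lambda-\theta_i},\qquad ZEZ^{-1}=E+\frac{\epsilon_iE_{12}}{\lambda-\theta_i}.$$

At $\vartheta_j$ the same formulas hold with $f(l_j),\eta_j,E_{21},\vartheta_j$. So if $P$ interpolates $f$, then $(\partial_f^0\Psi)\Psi^{-1}+P\Pi_0$ has no poles. Its first term vanishes at infinity. Therefore

$$\partial^0_f\Psi=-\big(T_f(\Pi_0-E)\big)\Psi. \tag{15}$$

The matrix $\Pi_0$ has the form (7), with $u_0=-\Psi_{12}/\Psi_{22}$ and $v_0=\Psi_{21}/\Psi_{11}$. Define a substitution $\Phi$ by

$$q=\langle u_0\rangle_1=q_0+\cdots,\qquad r=\langle v_0\rangle_1=r_0+\cdots.$$

Since $\partial^0_\kappa=\partial_x$, equation (15) with $f=\kappa$ gives the Riccati equations

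$$\partial_xu_0=T_\kappa B+2u_0T_\kappa a-u_0^2T_\kappa C=T_\kappa u_0+N,\qquad-\partial_xv_0=T_\kappa v_0+\tilde N. \tag{16}$$

Here $a,B,C,N,\tilde N$ are formed from $u_0,v_0$, and we used $B=u_0-u_0a$ and $C=v_0-v_0a$.

On kernels, the first equation reads $T_{i\xi-\kappa}u_0=N$. Apply $T_{\phi_\xi}$ and use (4). The result is

$$(p(\xi)-\lambda)u_0+q=T_{\phi_\xi}N,$$

which is (9). The same holds for $v_0$. The recursion has a unique solution, so $\Pi_0=\Pi\circ\Phi$.

By (15), $\partial_f^0\Pi_0=[\Pi_0,M_f\circ\Phi]$. The coefficient of $\lambda^{-1}$ gives $\partial_f^0q=\langle B\rangle_f$ and $\partial_f^0r=-\langle C\rangle_f$. Thus $(\partial_fF)\circ\Phi=\partial^0_f(F\circ\Phi)$ for every regular or $\lambda$-regular $F$.

Moreover, $F\circ\Phi=0$ implies $F=0$, because the lowest kernel of $F$ then vanishes on a dense set. So commutativity, the identity $\partial_\kappa=\partial_x$, and (11) follow from the corresponding facts for $\partial_f^0$ and from (15).

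Finally, by (14), the series $q=\sum\epsilon_i\Psi_{11}(\theta_i)$ has cubic kernel $2/((\theta_1-\vartheta)(\theta_2-\vartheta))$. Applying $\partial_f^0-f(\mathsf k)$ gives (12).

(ii) Put

$$U=\begin{pmatrix}\lambda&q\\r&0\end{pmatrix},\qquad V_n=(\lambda^n\Pi)_+.$$

The traceless part of $U$ is the spectral matrix of [2] after $\lambda\to-2\lambda$. We have $V_1=U$ and $M_{p^n}=\lambda^n\Pi-V_n$. So (15) becomes $\partial^0_{p^n}\Psi=V_n\Psi-\lambda^n\Psi E$, and

$$\mathcal D\Pi=[U,\Pi],\qquad\partial_{p^n}U-\mathcal DV_n+[U,V_n]=0. \tag{17}$$

Write $B=\sum_{n\ge0}B_n\lambda^{-n-1}$, and similarly for $C$ and $a$. Then $B_0=q$, $C_0=r$, and

$$B_{n+1}=\mathcal DB_n-2qa_n,\qquad C_{n+1}=-\mathcal DC_n-2ra_n,\qquad a=BC+a^2.$$

This is the AKNS recursion. Since $a_0=0$ and $a_1=qr$, it gives (13).

(iii) Let $X$ be another such field, and define $Y$ by $Yq=X^2q-2q^2r$ and $Yr=-X^2r+2qr^2$. Let $z(I)$ be a kernel of $X-\mathcal D$ in the lowest degree where they differ. This degree is at least three.

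Suppose $z$ belongs to the $q$-component. In that degree $Yq$ differs from $\partial_{p^2}q$ by $(p(\xi)+p_I)z$. So $[X,Y]q$ has kernel

$$\big[p(\xi)^2+p_I(p(\xi)+p_I)-p(\xi)(p(\xi)+p_I)-(p^2)_I\big]z=\big[(p_I)^2-(p^2)_I\big]z.$$

For the $r$-component the corresponding factor is $-(p_I)^2-(p^2)_I$. Both factors are nonzero polynomials in the values $p(k_i),p(l_j)$. Since $p$ is injective, they are nonzero on a dense set. Hence $z=0$. ∎

**Remark.** Letting $l\to k_2$ in (12) gives

$$K_f(k_1,k_2;k_2)=\frac{2\,(f'(k_2)-f'(k_1))}{p'(k_2)\,(p(k_1)-p(k_2))}. \tag{18}$$

A regular substitution tangent to the identity changes $K_f$ by a smooth multiple of the numerator of (12), so it preserves (18). A linear substitution multiplies (18) by a function of $k_2$.

It follows that no regular substitution linearizes the hierarchy. Nor is it equivalent to the hierarchy with $p=\kappa$, unless $p$ is affine. The equations of [6] correspond to $p=\kappa$ with a fractional symbol $f$.

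### 4.2 The Tu formula and the Hamilton structure

**Theorem 2 (fractional Tu formula).** *For every symbol $g$,*

$$\delta\operatorname{tr}(\Pi\,\partial_\lambda M_g)-\partial_\lambda\operatorname{tr}(\Pi\,\delta M_g)=\partial_g\operatorname{tr}\big(\Pi[\partial_\lambda\Pi,\delta\Pi]\big). \tag{19}$$

*In particular,*

$$\delta\int\operatorname{tr}(\Pi\,\partial_\lambda M_\kappa)\,dx=\partial_\lambda\int\operatorname{tr}(\Pi\,\delta M_\kappa)\,dx. \tag{20}$$

*Proof.* Any first derivative $Y$ of $\Pi$ satisfies $Y=\Pi Y+Y\Pi$. Hence $\operatorname{tr}(\Pi Y)=0$ and $[\Pi,[\Pi,Y]]=Y$. For every matrix $Z$ this gives

$$\operatorname{tr}\big(\Pi[[\Pi,Z],Y]\big)=\operatorname{tr}(ZY). \tag{21}$$

Expand the right side of (19) using $\partial_g\Pi=[\Pi,M_g]$. The terms containing undifferentiated $M_g$ cancel by invariance of the trace. By (21), the remaining terms equal

$$\operatorname{tr}(\partial_\lambda M_g\,\delta\Pi)-\operatorname{tr}(\partial_\lambda\Pi\,\delta M_g).$$

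This is the left side of (19). For $g=\kappa$ the right side is an $x$-derivative, which gives (20). ∎

For $g=p$, formula (19) becomes

$$\delta\operatorname{tr}(\Pi\,\partial_\lambda U)-\partial_\lambda\operatorname{tr}(\Pi\,\delta U)=-\mathcal D\operatorname{tr}\big(\Pi[\partial_\lambda\Pi,\delta\Pi]\big).$$

This is the identity proposed in [2], with its remainder made explicit. Terms of the form $\mathcal DF$ need not integrate to zero: $\int\mathcal D(q^2r^2)\,dx$ has quartic kernel $4p_I$. For that reason the Hamiltonians must be taken from (20).

**Theorem 3.** *For a symbol $f$ choose $h$ with $h'=fp'$, and put*

$$\Omega=\int\big\langle\operatorname{tr}(\Pi\,\delta\Pi\wedge\delta\Pi)\big\rangle_\kappa\,dx,\qquad H_f=\int\big\langle\operatorname{tr}(\Pi\,\partial_\lambda M_\kappa)\big\rangle_h\,dx. \tag{22}$$

*Then $\Omega$ is closed, with leading part $\int(i\,p'(\mathsf k)^{-1}\delta q)\wedge\delta r\,dx$. For all symbols $f,g$,*

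$$\iota_{\partial_f}\Omega=\delta H_f,\qquad\{H_f,H_g\}=0.$$

*Proof.* The matrix $\delta\Pi$ anticommutes with the involution $2\Pi-\mathbf 1$. So $\operatorname{tr}(\delta\Pi\wedge\delta\Pi\wedge\delta\Pi)=0$, and $\Omega$ is closed. Its leading part is $\int\langle\delta B\wedge\delta C\rangle_\kappa\,dx$, with kernel $\kappa[k,k]=i/p'(k)$.

By (11) and (21),

$$\iota_{\partial_f}\Omega=\int\big\langle\operatorname{tr}(M_f\,\delta\Pi)\big\rangle_\kappa\,dx. \tag{23}$$

At a fixed tuple, let $P,Q$ interpolate $f,\kappa$ to sufficiently high order at all the points $\xi_S$. Then

$$\begin{aligned}\langle\operatorname{tr}(M_f\delta\Pi)\rangle_\kappa+\langle\operatorname{tr}(\Pi\,\delta M_\kappa)\rangle_f&=\operatorname{res}\operatorname{tr}\big[(P\Pi)_-(Q\,\delta\Pi)_++(P\Pi)_+(Q\,\delta\Pi)_-\big]\\&=\operatorname{res}\big[PQ\operatorname{tr}(\Pi\,\delta\Pi)\big]=0.\end{aligned}$$

Using (4) and then (20), we get

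$$\iota_{\partial_f}\Omega=-\int\langle\operatorname{tr}(\Pi\,\delta M_\kappa)\rangle_f\,dx=\int\langle\partial_\lambda\operatorname{tr}(\Pi\,\delta M_\kappa)\rangle_h\,dx=\delta H_f.$$

Consequently $L_{\partial_g}\Omega=0$, and $\delta(\partial_gH_f)=\iota_{[\partial_g,\partial_f]}\Omega=0$. Hence $\partial_gH_f=0$. ∎

The quadratic part of $H_f$ is $\int r\,(if/p')(\mathsf k)\,q\,dx$. So the Hamiltonians of the flows $\partial_{p^n}$ are linearly independent.

For $\alpha=1$ we recover the classical theory: $\mathcal D=\partial_x$, $\Omega=\Omega_0$ and $H_{p^n}=\frac1{n+1}\int a_{n+1}\,dx$.

### 4.3 Convergence

Let $p(k)=c_\pm|k|^\alpha$ for $\pm k>0$, where $\alpha>0$, $c_\pm\neq0$ and $c_+/c_-\notin(0,\infty)$. This includes both symbols in (2). Put $\Lambda=\mathbb Z+\frac12$. Let $\mathcal W^\nu$ be the space of antiperiodic functions with $\sum_{k\in\Lambda}|k|^\nu|\hat q(k)|<\infty$.

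**Theorem 4.** *For $\nu\ge2$ there is a ball about $0$ in $(\mathcal W^\nu)^2$ with the following property. If $f(k)=d_\pm|k|^\gamma$ with $0\le\gamma\le\nu-1$, then the series $\partial_f$ converges on the ball to an analytic map into $(\mathcal W^{\nu-\gamma_*})^2$, where $\gamma_*=\max(\gamma,1-\alpha)$. The series $\Omega$ and $H_f$ also converge there.*

*Proof.* We solve (9) in a Banach algebra. Implicit constants below do not depend on the frequencies.

*Step 1: separating the poles.* Put $\theta_m=p(m)$ for $m\in\Lambda$. For $m\ne n$,

$$d_{mn}:=|\theta_m-\theta_n|\asymp|m-n|\max(|m|,|n|)^{\alpha-1},\qquad\frac{\max(|m|,|n|)}{\min(|m|,|n|)}\le3|m-n|. \tag{24}$$

Put $\rho_m=\rho|m|^{\alpha-1}$ and $z_m=(\lambda-\theta_m)/\rho_m$. By (24), a small $\rho$ gives $d_{mn}\ge4(\rho_m+\rho_n)$. We also take $\rho$ so small that the local inverse of $p$ is holomorphic on $|z_m|\le2$ and stays within $1/4$ of $m$.

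Regard symbols as functions of $\lambda$ on this disc. Then $\kappa$, $f$ and $\phi_k$ ($k\in\Lambda$) are holomorphic, of sizes $O(|m|)$, $O(|m|^\gamma)$ and $O(\max(|m|,|k|)^{\alpha-1})$. By Cauchy's estimate, the same bounds hold for the sums of the moduli of their Taylor coefficients in $z_m$.

*Step 2: the algebra.* For $\sigma\ge0$, let $\mathcal X_\sigma$ consist of the sums of principal parts

$$F=\sum_mF_m,\qquad F_m=\sum_{k\in\frac12\mathbb Z}\ \sum_{j\ge1}F_{mkj}\,e^{ikx}z_m^{-j},$$

for which $\|F\|=\sum(|m|+|k|)^\sigma|F_{mkj}|$ is finite.

Expand $F$ in a Fourier–Laurent series on $|z_m|=1$. Let $|F|_m$ be the sum of the moduli of the coefficients, with weights $(1+|k|/|m|)^\sigma$. This norm is submultiplicative, and $\|F\|=\sum_m|m|^\sigma|F_m|_m$.

For $n\ne m$ and $j\ge1$ we have $|z_n^{-j}|_m\le2\rho_n/d_{mn}$. Therefore

$$|F_n|_m\le\frac{2\rho_n}{d_{mn}}\,\frac{\|F_n\|}{\min(|m|,|n|)^\sigma}. \tag{25}$$

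In particular $|F|_m\lesssim\|F\|$. Now $(FG)_m$ is the principal part of $F_mG+(F-F_m)G_m$. Hence $\|FG\|\lesssim\|F\|\,\|G\|$.

Fix $\sigma=\nu+\alpha-1\ge1+\alpha$. The operator $T_\kappa$ multiplies $\|F_n\|$ by at most $O(|n|)$. In (25) this factor is absorbed by $|n|^{-\sigma}$ if $|n|\le|m|$. If $|n|>|m|$, it is absorbed because $|n|\rho_n/d_{mn}\lesssim|n|/|m-n|\le3|m|$. The term $n=m$ is $O(|m|^{1-\sigma}\|F_m\|)$. Thus

$$|T_\kappa F|_m\lesssim\|F\|. \tag{26}$$

*Step 3: the nonlinearity.* Although $T_\kappa$ is unbounded, $N$ loses no weight. On the $m$-th disc, $F^\sharp=\kappa F-T_\kappa F$ is holomorphic, and $|F^\sharp|_m\lesssim|m|\,\|F\|$. Since $uC=a$, formula (8) becomes

$$N=-2ua^\sharp+u^2C^\sharp+(ua)^\sharp.$$

Modulo holomorphic functions, $u\equiv u_m$ and $u^2\equiv2uu_m-u_m^2$. Also $uC^\sharp-a^\sharp=T_\kappa a-uT_\kappa C$. So $N_m$ is the principal part of

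$$u_m\big[\,2(T_\kappa a-uT_\kappa C)-u_mC^\sharp\,\big].$$

By (26) and $|u_m|_m\le|m|^{-\sigma}\|u\|$, this gives

$$\|N\|\lesssim\|u\|\big(\|a\|+\|u\|\,\|C\|\big).$$

The expression for $N_m$ is polynomial in $u,a,C$, and $a,C$ are analytic in $(u,v)$ near zero. Hence $N$ is an analytic map into $\mathcal X_\sigma$ that vanishes to third order. The same holds for $\tilde N$.

*Step 4: the linear operator in (9).* This operator sends $e^{ikx}z_m^{-j}$ to

$$e^{ikx}(\lambda-\theta_k)^{-1}T_{\phi_k}z_m^{-j}.$$

By Step 1 and (24), the coefficients of the principal part at $\theta_m$ have moduli with sum $O(1)$. If $k\ne m$, there is also a simple pole at $\theta_k$. The coefficient of $z_k^{-1}$ is

$$O\!\left(\frac{\max(|m|,|k|)^{\alpha-1}\rho_m}{\rho_k\,d_{mk}}\right)=O\!\left(\frac{(|m|/|k|)^{\alpha-1}}{|m-k|}\right).$$

Multiplied by its weight $(2|k|)^\sigma$, this is $O((|m|+|k|)^\sigma)$. For $|m|\le|k|$ this follows from (24), and for $|m|>|k|$ from $\sigma\ge\alpha-1$. The operator is therefore bounded on $\mathcal X_\sigma$.

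*Step 5: conclusion.* The linear term $(\lambda-p(\mathsf k))^{-1}q$ has norm comparable to $\|q\|_{\mathcal W^\nu}$. The analytic implicit function theorem now solves (9) on a ball. The Taylor series of the solution obeys the recursion, so it is the series of Section 4.1.

The $k$-th Fourier coefficient of $\langle B\rangle_f$ is $O\big(\sum_{m,j}|m|^{\alpha-1+\gamma}|B_{mkj}|\big)$. Since

$$|k|^{\nu-\gamma_*}|m|^{\alpha-1+\gamma_*}\le(|m|+|k|)^\sigma,$$

the claim about $\partial_f$ follows.

Finally, $\int\langle\cdot\rangle_\kappa\,dx$ is bounded on $\mathcal X_\alpha$, and $M_f\in\mathcal X_{\sigma-\gamma}$ with $\sigma-\gamma\ge\alpha$. So $\Omega$ and the 1-form (23) converge. Integrating the latter along rays gives $H_f$. ∎

### 4.4 The fractional Schrödinger system and its canonical hierarchy

We return to (1), with the linear operator $D^\alpha=p_R(\mathsf k)$. This is the complexified cubic fractional Schrödinger equation. It has the form (6) with Hamiltonian

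$$H^0=\int\Big(r\,w(\mathsf k)q+\tfrac12q^2r^2\Big)dx,\qquad w(k)=\tfrac12|k|^{2\alpha}.$$

A *completion* of $H^0$ is a regular functional that differs from it only in degrees six and higher. All brackets in this subsection are canonical.

**Theorem 5.**

*(i) Let $\alpha>1/2$. There are pairwise commuting regular functionals $G_f=\int rf(\mathsf k)q\,dx+\cdots$, one for every symbol $f$, such that $G_w$ is a completion of $H^0$. Their flows have the zero curvature representation (11).*

*(ii) Let $0<\alpha\le1/2$. No completion commutes with a regular functional $\int rD^\alpha q\,dx+\cdots$.*

*(iii) $H^0$ itself commutes with such a functional if and only if $\alpha=1$.*

The choices $f=p_R^n$ in (i) give a canonical hierarchy with linear parts $(D^\alpha)^n$, as sought in [2]. Part (iii) shows that the higher terms are necessary.

*Proof.* (i) We choose the group velocity as spectral parameter:

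$$p=iw'=i\alpha\,\mathrm{sgn}(k)|k|^{2\alpha-1}.$$

This symbol is injective with $p'\neq0$, because $2\alpha>1$. By Theorem 3, the leading part of $\Omega$ is $\int(w''(\mathsf k)^{-1}\delta q)\wedge\delta r\,dx$.

Divide the Fourier coefficients of $q$ and $r$ by $\sqrt{w''}$, and then apply the Lemma. The form becomes $\Omega_0$. The $H_f$ become commuting functionals with quadratic parts $\int rf(\mathsf k)q\,dx$.

Let $K$ be the resulting quartic kernel of $H_w$, defined on $k_1+k_2=l_1+l_2$. It is also the cubic kernel of the flow. For our choice of $p$, formula (18) gives

$$K_w(k_1,k_2;k_2)=\frac2{w''(k_2)}.$$

The rescaling multiplies this by $w''(k_2)$, and the substitution from the Lemma preserves it. Hence $K=2$ on $l_1=k_2$, and by symmetry on $l_1=k_1$. By Hadamard's lemma, $K-2$ is a smooth multiple of $(k_1-l_1)(k_2-l_1)$.

On the other hand,

$$w_I=-(k_1-l_1)(k_2-l_1)\int_0^1\!\!\int_0^1w''\big(l_1+s(k_1-l_1)+s'(k_2-l_1)\big)\,ds\,ds'.$$

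The integral is positive. It is smooth on allowed tuples, again by Hadamard's lemma. So $(K-2)/w_I$ is the kernel of a regular quartic functional $\chi$.

The canonical substitution $e^{X_\chi}$ preserves quadratic parts and adds $-w_I\chi(I)=2-K$ to the quartic kernel of $H_w$. That kernel becomes $2$, which is the kernel of $\frac12\int q^2r^2dx$. Let $G_f$ be the transformed $H_f$. The equations (11) carry over under the substitutions.

(ii) Put $f=p_R$. Suppose $G=\int rf(\mathsf k)q\,dx+G_4+G_6+\cdots$ commutes with a completion. In degree four this says

$$w_IG_4(I)=2f_I\qquad\text{on }k_I=0. \tag{27}$$

Since $w=-f^2/2$, the condition $w_I=0$ forces $f_I=(f^2)_I=0$. As $f$ is injective, this forces $\{k_1,k_2\}=\{l_1,l_2\}$.

For $\alpha=1/2$, the tuple $(1,3;2,2)$ gives a contradiction. For $\alpha<1/2$, take $(-m,m+2;1,1)$, where $m>0$ solves $m^{2\alpha}+(m+2)^{2\alpha}=2$. Such an $m$ exists because $2^{2\alpha}<2$.

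(iii) For $\alpha=1$ the momentum $\int rq_x\,dx$ is conserved. By (ii), it remains to consider $s=2\alpha>1$. Suppose $\{G,H^0\}=0$, with $G$ as above. In degree six,

$$w_IG_6+\{G_4,H^0_4\}=0.$$

Let $S$ run over the nine subtuples $(k_a,k_b;l_c)$ of $I$, and put $S'=I\setminus S$. By (27), the kernel of the bracket is

$$4\sum_S\left[\frac{f_{S'}+f(\xi_S)}{w_{S'}+w(\xi_S)}-\frac{f_S-f(\xi_S)}{w_S-w(\xi_S)}\right].$$

When $w_I=0$, the two denominators are opposite. So at every allowed tuple with $k_I=w_I=0$ and nonzero denominators,

$$f_I\,A(I)=0,\qquad A(I)=\sum_S\frac1{w_S-w(\xi_S)}. \tag{28}$$

Consider $I_0=(1,1,-2;-1,-1,2)$, which satisfies $k_{I_0}=w_{I_0}=0$. With $w(0)=0$, the values of $2(w_S-w(\xi_S))$ are:

- $1-3^s$, four times;
- $2^s$, four times;
- $2-2^s$, once.

None vanishes, so $A$ is continuous at $I_0$.

The tuple $I_0$ is not allowed, but it is a limit of allowed resonant tuples. Indeed, $w'$ takes four distinct values on the entries of $I_0$, so $k_I=w_I=0$ defines a smooth manifold near $I_0$. If some $\xi_S$ had zero differential along this manifold at $I_0$, the indicator function of $S$ would equal $c_1+c_2w'$ on the six entries. This is impossible, since the indicator takes exactly two values.

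Hence (28) holds at $I_0$ by continuity. There

$$f_{I_0}=2i(2-2^\alpha),\qquad2^{s-1}A(I_0)=4-\frac4{(3/2)^s-2^{-s}}-\frac1{1-2^{1-s}}.$$

The last expression is strictly increasing for $s>1$ and vanishes at $s=2$. Each factor in (28) therefore vanishes only for $\alpha=1$. ∎

## 5 Conclusion

Tu's scheme extends to nonlocal fractional derivatives once the derivative receives its unique regular nonlinear correction. The resulting hierarchy has two fields, an exact trace identity and commuting Hamiltonians, and it reduces to the AKNS hierarchy at $\alpha=1$. The uncorrected system (1) does not have the proposed hierarchy for $\alpha\neq1$. It can be completed to an integrable canonical system exactly when $\alpha>1/2$.

Convergence has been proved for small antiperiodic fields. The substitutions in Theorem 5(i) are formal series, and we have not proved that they converge. We have also taken all time derivatives to be of first order. The Cauchy problem, large data, and convergence on the line remain open.
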